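\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{lemm*}{Lemma}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}

\title[Logarithmic good reduction: a direct proof]{Logarithmic good reduction of abelian varieties: \\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a cohomologically tame abelian variety over a complete discretely valued field. Bellardini and Smeets showed that $A$ has a projective, log smooth model, using the degeneration theory of Mumford, Faltings--Chai and K\"unnemann together with Gabber's modification theorem. We give a proof which needs neither. Over a tame extension we write down an analogue of the Weierstrass model, and we deduce its log smoothness from the action of the N\'eron model. The descent to the ground field is an explicit blow-up.
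\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $\cO_K$ is a complete discrete valuation ring with fraction field $K$ and arbitrary residue field $k$, and $\ell$ is a prime invertible in $k$. A \emph{model} over a discrete valuation ring $R$ is a flat $R$-scheme of finite type with prescribed generic fibre. We write $\cX^\dag$ for a model $\cX$ with the log structure of functions invertible on the generic fibre. We call $\cX$ \emph{log smooth} if $\cX^\dag$ is fs and log smooth over $(\Spec R)^\dag$.

\subsection{Question}
A smooth proper $K$-variety is \emph{cohomologically tame} if wild inertia acts trivially on its $\ell$-adic cohomology. By Nakayama \cite[Corollary 0.1.1]{Nak}, this holds whenever the variety has a proper, log smooth model. The converse is due to T.~Saito \cite{Sa} and Stix \cite{St} for curves of genus at least $2$, and to Bellardini--Smeets \cite{BS} for abelian varieties.

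The argument of \cite{BS}, the only one we know of, is a deduction from two large bodies of work. One is K\"unnemann's equivariant form \cite{Ku} of Mumford's construction, which rests on the Faltings--Chai equivalence \cite{FC} and on admissible cone decompositions with polarization functions. The other is Gabber's theorem on tame group actions \cite{IT}. We ask how much of this the result really requires.

\subsection{Results}
Both can be dispensed with. We reprove the following statement in full generality.

\begin{theo}[\cite{BS}]\label{main}
An abelian variety $A$ over $K$ admits a projective, log smooth model over $\cO_K$ if and only if it is cohomologically tame.
\end{theo}

As in \cite{BS}, the ``only if'' part is Nakayama's theorem, and the task is to construct the model. We pass to a tame extension over which the identity component $G$ of the N\'eron model is semi-abelian, and take three steps.
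\begin{enumerate}
\item The theorem of the cube produces a normal projective model on which $G$ acts.
\item \emph{Every} such model is log smooth. The torus in the special fibre of $G$ grades the local rings, and a dimension count shows that they are toric.
\item After a barycentric subdivision, we take the Galois quotient and blow up the fractional powers of the uniformizer.
\end{enumerate}
No uniformization, degeneration data or algebraization of formal models occurs, and all models are projective by construction. The results we quote are standard: a criterion for semi-abelian reduction, the lifting of tori, excellence and Artin approximation, and the basic facts on log smooth charts.

\begin{exem}
For an elliptic curve, with the origin as ample divisor, the first step returns the minimal Weierstrass model. Suppose that the curve is a ramified quadratic twist of one with good reduction, and that $2$ is invertible in $k$. Using the quadratic extension, the quotient in the third step has four ordinary double points. The blow-up resolves them and gives the fibre $\mathrm{I}_0^*$.
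\end{exem}

\subsection{Conventions}
Log structures are \'etale and monoids are multiplicative. Let $R$ be a discrete valuation ring with uniformizer $\pi$. A \emph{standard} $R$-scheme is one of the form
\[
\Spec R[P][y_1,\dots,y_b]/(e-\pi).
\]
Here $P$ is an fs monoid with $P^\gp$ torsion free, $e\in P\setminus\{1\}$ satisfies $P[e^{-1}]=P^\gp$, and the torsion of $P^\gp/\langle e\rangle$ has order invertible in $R$. With the log structure given by $P$, this scheme is log smooth \cite[Theorem 3.5]{K1}. It is therefore normal, and its log structure is the one defined in \S1.1 (\cite[4.1, 8.2, 11.6]{K2}, \cite[\S2]{Ni}). So a model is log smooth if, \'etale locally, it is \'etale over standard schemes. We may check this after strict henselization of $R$, which preserves excellence \cite[\S3.6]{BLR}.

\subsection{Acknowledgements}
The plan of working equivariantly over a tame extension and then taking a quotient comes from \cite{BS}. The identity behind the first step is a form of the parallelogram law for N\'eron's local heights \cite{Ne}. The second step adapts the classification of torus embeddings over a discrete valuation ring \cite[IV, \S3]{KKMS}, using graded completions as in \cite{AT2}; for semi-abelian actions over a field, see \cite{Al}. The third step is an instance of the torification of Abramovich--de Jong \cite{AdJ}, and its splitting argument follows \cite{AKMW} and \cite{AT1}. We prove what we need of all of these.

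\section{Proof of the main result}

From now on $A$ is cohomologically tame, of dimension $g$.

\begin{lemm}\label{ext}
There is a finite, tamely ramified Galois extension $L/K$ over which $A$ has semi-abelian reduction.
\end{lemm}

\begin{proof}
Wild inertia acts trivially on the Tate module, so $L=K(A[\ell^2])$ is tame. By Raynaud's criterion \cite[IX, 4.7]{SGA7}, the reduction is semi-abelian once the $m$-torsion is rational for some $m\geq3$ invertible in $k$.
\end{proof}

Fix such an $L$, put $\Gamma=\mathrm{Gal}(L/K)$, and let $G$ be the identity component of the N\'eron model of $A_L$. In this section $\pi$ is a uniformizer of $\cO_L$. A model of $A_L$ is \emph{equivariant} if the translation action of $A_L$ extends to an action of $G$ on it.

\begin{theo}\label{models}\leavevmode
\begin{enumerate}
\item There is a normal, projective, equivariant model $\cP$ of $A_L$ to which the action of $\Gamma$ extends.
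\item Every normal, projective, equivariant model of $A_L$ is log smooth.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem \ref{models}(1)]
Choose an ample effective divisor $\Theta$ on $A$ with $[-1]^*\Theta=\Theta$. Write $\Theta_{x+y}$ for its pullback under $(x,y)\mapsto x+y$, and so on. The theorem of the cube gives $f\in K(A\times A)$ with
\[
\operatorname{div}f(x,y)=\Theta_{x+y}+\Theta_{x-y}-2\Theta_x-2\Theta_y .
\]
For some $c\in K^\times$ we then have
\begin{equation}\label{par}
f(x+u,y)\,f(x-u,y)\,f(x,u)^2=c\,f(x,y+u)\,f(x,y-u)\,f(u,y)^2,
\end{equation}
since both sides have divisor $\sum_{\pm,\pm}\Theta_{x\pm u\pm y}-4(\Theta_x+\Theta_u+\Theta_y)$.

The functions in $H^0(A_L,2\Theta)$ which are regular at the generic point of the special fibre of $G$ form a $\Gamma$-stable $\cO_L$-lattice. Let $c_0,\dots,c_N$ be a basis; the reductions of the $c_i$ are linearly independent. By the K\"unneth formula,
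\[
f(x,y)=\sum_i f_i(x)\,c_i(y),\qquad f_i\in H^0(A_L,2\Theta).
\]
The sections $f_i$ have no common zero, because $\Theta_{x+y}+\Theta_{x-y}$ contains no $\{x\}\times A$. As $\Theta$ is ample, they define a finite morphism $A_L\to\mathbf{P}^N_L$. \emph{Let $\cP$ be the normalization of $\mathbf{P}^N_{\cO_L}$ in $A_L$.} This is a normal projective model. It depends only on the $\cO_L$-span of the $f_i$, which is $\Gamma$-stable, so $\Gamma$ acts on it.

Let $F$ be the function field of the normal integral scheme $G\times\cP$, and let $u,x\in A(F)$ be the two projections. For $a\in\{x,u,x\pm u\}$, let $J(a)$ be the fractional ideal on $G\times\cP$ generated by the $f_i(a)$. By construction $J(x)$ is invertible. It suffices to show that $J(x+u)$ is invertible too. Indeed, the $f_i(x+u)$ then define a morphism $G\times\cP\to\mathbf{P}^N$. It lifts to $\cP$ by normality, and the lift is an action because it is one on generic fibres.

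Let $w$ be a discrete valuation of $F$ with a centre on $G\times\cP$, and let $W$ be its ring, so that $u\in G(W)$. The closed fibre of $G_W$ is integral. The order of vanishing along it extends $w$ to the function field of $A_F$, whose variable we call $y$. This extension is invariant under $y\mapsto y\pm u$. The $c_i$ remain linearly independent on the closed fibre of $G_W$, so
\[
w(f(a,y))=\min_i w(f_i(a))=w(J(a)).
\]
Applying $w$ to \eqref{par} therefore gives
\[
w\bigl(J(x+u)J(x-u)\bigr)=w\bigl(c\,f(x,u)^{-2}J(x)^2\bigr)+2\,w(f(u,y)).
\]

To compute the last term, let $\overline\Theta$ be the closure of $\Theta_L$ in $G$, a Cartier divisor containing no fibre. On $G\times G$, whose special fibre is integral, we have
\[
\operatorname{div}f(u,y)=\overline\Theta_{u+y}+\overline\Theta_{u-y}-2\overline\Theta_u-2\overline\Theta_y+\operatorname{div}\pi^m
\]
for some integer $m$. Hence $w(f(u,y))=w(\pi^m\cO(2\overline\Theta_u))$.

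So there is an invertible fractional ideal $\mathfrak b$, independent of $w$, such that $\mathfrak c=J(x+u)J(x-u)\mathfrak b^{-1}$ has $w(\mathfrak c)=0$ for all $w$. By normality $\mathfrak c$ is an integral ideal. It is the unit ideal, since every non-generic point is the centre of some $w$. Thus $J(x+u)$ is invertible.
\end{proof}

\begin{rema}
This construction does not use that $G$ is semi-abelian. Compare \cite{Ko}, where $G$ is shown to act on minimal models when these exist, and \cite{MN}, where equivariant models are obtained from Mumford's construction.
\end{rema}

We turn to part (2). Let $R$ be the strict henselization of $\cO_L$, with residue field $k'$. Let $X$ be the base change to $R$ of the given model, with special fibre $X_s$, and write $G$ for $G_R$. The maximal torus $T\subset G_{k'}$ is split; let $M\cong\ZZ^r$ be its character group.

Fix a closed point $x\in X_s$. Let $Z$ be the reduced closure of its $G$-orbit, let $\xi$ be the generic point of $Z$, and put $h=g-\dim Z$. By excellence, $\widehat\cO=\widehat\cO_{X,\xi}$ is a normal domain. Its dimension is $h+1$.

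\begin{lemm}\label{stab}
The kernel of the action of $T$ on $Z$ has dimension $h$.
\end{lemm}

\begin{proof}
Let $H\subset G_{\bar k}$ be the stabilizer of the geometric point $\bar x$ over $x$. It has dimension $h$ and, $G$ being commutative, fixes the whole orbit. It suffices to show that $H$ is affine, for then $H^0_{\mathrm{red}}$ is a subtorus of $T_{\bar k}$.

Consider the representation of $H$ on the cotangent space of $X_{\bar k}$ at $\bar x$. If its kernel were infinite, it would contain a point of order $\ell$, since $G_{\bar k}$ is semi-abelian. This point would lift to some $a\in G(R)$ of order $\ell$. An automorphism of invertible order is trivial if it is trivial on the graded pieces of a separated filtration. So $a$ would act trivially on $\cO_{X_{\bar k},\bar x}$, hence on $\cO_{X,x}/\pi$, hence on $\cO_{X,x}$. This is impossible for a non-zero translation. The kernel is therefore finite, and $H$ is affine.
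\end{proof}

Next we use $T$ to construct a graded subring of $\widehat\cO$. As $G$ is smooth, $T$ lifts to compatible split subtori $T_j\subset G\otimes R/\pi^j$ \cite[IX, 3.6 and 3.6 bis]{SGA3}. There is a non-empty $T$-stable affine open $V\subset Z$: over $\bar k$, take the preimage of an affine open under the affine map $G_{\bar k}/H\to G_{\bar k}/HT_{\bar k}$, and recall that $\bar k/k'$ is purely inseparable.

Let $V_j$ be the thickening of $V$ defined by the $j$-th power of the ideal of $Z$ in $X$. It is affine and $T_j$ acts on it, so $\cO(V_j)$ is $M$-graded. Let $B_j$ be obtained by inverting all its non-nilpotent homogeneous elements. Then $B_1=\kappa[M_0]$, for a field $\kappa$ and a subgroup $M_0\subset M$. By Lemma \ref{stab}, $M_0$ has rank $r-h$. Put
\[
B=\bigoplus_{\chi\in M}B^\chi,\qquad B^\chi=\varprojlim_j B_j^\chi,\qquad D=B^0,\qquad \fm=\ker(B\to B_1).
\]
Homogeneous elements outside $\fm$ are units, so every proper graded ideal lies in $\fm$.

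\begin{lemm}\label{toric}
The ring $D$ is a complete discrete valuation ring with residue field $\kappa$. If $\varpi$ is a uniformizer, then $B=D[P]/(e-\varpi)$ is standard over $D$, with $P^\gp=\langle e\rangle\times M$. The completion of $B_\fm$ is $\widehat\cO$.
\end{lemm}

\begin{proof}
\emph{Finiteness.} Choose homogeneous units $u_i\in B$ whose degrees are a basis of $M_0$, finitely many homogeneous $y_i\in\fm$ generating $\ker(B_2\to B_1)$, and a map $C\to D$ from a Cohen ring of $\kappa$ (from $\kappa$ itself in characteristic $0$) inducing the identity on $\kappa$. The kernel of $B_{j+1}\to B_j$ is spanned over $C$ by the monomials $u^\alpha y^\beta$ with $|\beta|=j$. So each element of $B^\chi$ is a convergent series in the monomials of degree $\chi$.

By Gordan's lemma, the monomials of degree $0$ form a monoid with finitely many generators $z_i\in\fm$, and those of degree $\chi$ form finitely many translates of it. Hence $D$ is a quotient of $C[[z]]$, each $B^\chi$ is a finite $D$-module, $B=D[u^{\pm1},y]$, and $B/\fm^j=B_j$. It follows that $B_\fm$ has completion $\widehat\cO$. The associated primes of $B$ are graded, so they lie in $\fm$, and $B\subset\widehat\cO$.

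If $a,b\in B$ are homogeneous and $a/b$ is integral over $B$, then $a/b\in B$. Indeed, $B_\fm$ is normal, so the graded ideal $(bB:a)$ is not contained in $\fm$. In particular $D$ is normal.

\emph{Fixed points.} For $M'\subset M$ of finite index, put $N_{M'}=\Spec\widehat R[M/M']$. This is a disjoint union of spectra of complete local rings, so its embeddings into the $T_j$ come from an embedding $N_{M'}\subset G_{\widehat R}$. Looking at each $V_j$, we see that
\begin{equation}\label{fix}
\text{the fixed scheme of $N_{M'}$ in $X_{\widehat R}$ is cut out in $\widehat\cO$ by the $B^\chi$, $\chi\notin M'$.}
\end{equation}
Let $\fq\subset B$ be a graded prime with $\pi\notin\fq$. Then \emph{the degrees occurring in $B/\fq$ generate $M$}. Otherwise they would lie in some $M'\neq M$ of finite index. A prime of $\widehat\cO$ over $\fq$ would then give a fixed point of $N_{M'}$ in the generic fibre, where the action is free.

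\emph{Dimension count.} Taking $\fq=0$, we find $r$ homogeneous elements with independent degrees, so $\operatorname{trdeg}_DB\geq r$. Also $\dim D\geq1$, as $\pi\neq0$. The dimension formula \cite[Theorem 15.6]{Ma} reads
\[
\dim D+\operatorname{trdeg}_DB=\operatorname{ht}\fm+\operatorname{trdeg}_\kappa B_1=(h+1)+(r-h)=1+r .
\]
So $D$ is a discrete valuation ring and $\operatorname{trdeg}_DB=r$. If $a,b\in B^\chi$ are non-zero, then $a/b$ has degree $0$ and must be algebraic over $D$. For large $i$, the element $\varpi^ia/b$ is integral, hence lies in $D$. Thus $B^\chi$ has rank at most $1$.

Now take for $\fq$ the sum of those $B^\chi$ for which $B^{-\chi}=0$. The degrees of $B/\fq$ form a group, which must be $M$. So every $B^\chi$ is free of rank $1$, and $B[1/\varpi]\cong D[1/\varpi][M]$. Let $P$ be the monoid of monomials $\varpi^i\chi$ lying in $B$, and let $e$ be the monomial $\varpi$. By the above, $P$ is finitely generated and saturated, and $B=D[P]/(e-\varpi)$.
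\end{proof}

It remains to compare $D$ with $R$. This is where the origin of $A$ is needed: Theorem \ref{main} fails for torsors \cite[\S1.3]{BS}.

\begin{lemm}\label{unram}
The element $\pi$ is a uniformizer of $D$, and $\kappa/k'$ is separable.
\end{lemm}

\begin{proof}
Call $x$ \emph{good} if this holds. The specialization of the origin is good. Indeed, the orbit map $G\to X$ of the origin sends the generic point $\zeta$ of $G_{k'}$ to $\xi$. It gives a local $R$-homomorphism $D\to\widehat\cO_{G,\zeta}$, whose target has uniformizer $\pi$ and separable residue field. Since $X_s$ is connected, it now suffices to show that, for an irreducible component $Y$ of $X_s$ through $x$, the goodness of $x$ depends only on $Y$.

We have $Z\subset Y$. Choose a minimal prime $\fp$ of $\pi\widehat\cO$ over the generic point $\eta$ of $Y$. Then $\fq=\fp\cap B$ is a minimal prime of $\pi B$, so it corresponds to a facet of $P$. Its valuation is a surjection $v\colon\langle e\rangle\times M\to\ZZ$, its residue field is purely transcendental over $\kappa$, and the degrees of $B/\fq$ generate the image of $\ker v$ in $M$. This image has index $v(e)$. By \eqref{fix}, $v(e)$ is the largest order $n_Y$ of a group $N_{M'}$ fixing $Y$ pointwise, a number which depends only on $Y$.

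By excellence, the maps of discrete valuation rings
\[
\cO_{X,\eta}\longrightarrow\widehat\cO_\fp\longleftarrow B_\fq
\]
are regular: they have ramification index $1$ and separable residue extensions. So $Y$ has multiplicity $v_D(\pi)\,n_Y$ in $X_s$, and $k'(Y)/k'$ is separable if and only if $\kappa/k'$ is. Thus $x$ is good exactly when $Y$ has multiplicity $n_Y$ and $k'(Y)/k'$ is separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}(2)]
Take $\varpi=\pi$. The field $\kappa$ is finitely generated over $k'$, of transcendence degree $(g-h)-(r-h)=g-r$. Lift a separating transcendence basis to $t_1,\dots,t_{g-r}\in D$. We obtain a morphism to a standard scheme of relative dimension $g$,
\[
\Spec\widehat\cO\longrightarrow X_0=\Spec R[P][t_1,\dots,t_{g-r}]/(e-\pi).
\]
Let $z$ be the image of the closed point. The maximal ideal at $z$ generates that of $\widehat\cO$, and the residue extension is finite separable.

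These two properties can be read modulo the square of the maximal ideal of $\widehat\cO$. By Artin approximation \cite[Theorem 1.10]{Ar}, our morphism agrees to that order with one defined on an \'etale neighbourhood of $\xi$. The latter induces a surjection $\cO^{\mathrm{sh}}_{X_0,z}\to\cO^{\mathrm{sh}}_{X,\xi}$ between domains of the same dimension. This is an isomorphism, so the morphism is \'etale at $\xi$.

Hence $X$ is log smooth on an open neighbourhood of $\xi$. Some translate of this neighbourhood under $G(R)$ contains $x$, since $G(R)$ surjects onto the dense subset $G(k')$ of $G_{k'}$. All closed points of $X$ lie in $X_s$, so we are done.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{main}]
By Lemma \ref{ext} and Theorem \ref{models}, there are a tame Galois extension $L/K$ and a projective, log smooth model $\cP$ of $A_L$ carrying the Galois action. The lemma in the appendix turns $\cP$ into a projective, log smooth model of $A$. The opposite implication is \cite[Corollary 0.1.1]{Nak}.
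\end{proof}

\section*{Appendix: tame descent for log smooth models}

The last step has nothing to do with abelian varieties.

\begin{lemm*}
Let $L/K$ be a finite, tamely ramified Galois extension with group $\Gamma$, and let $X$ be a smooth projective $K$-variety. Suppose that $X_L$ has a projective, log smooth model $\cP$ to which the action of $\Gamma$ extends. Then $X$ has a projective, log smooth model.
\end{lemm*}

\begin{proof}
\emph{The model.} First replace $\cP$ by its barycentric subdivision (see \cite[\S5]{Ni}, \cite{AT1}). On a chart, this is the toric modification obtained by star subdividing the cones at their barycentres, in order of decreasing dimension. Each round is canonical, and minus its reduced exceptional divisor is $\mathbf{Q}$-Cartier and relatively ample. So the local modifications glue to a projective, log smooth model with an action of $\Gamma$. The rays of a new cone pass through barycentres of old cones of distinct dimensions, so they cannot be permuted. Hence the stabilizer of a geometric point now acts trivially on the stalk of $\overline\cM=\cM/\cO^\times$, where $\cM$ is the log structure.

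Let $n$ be the ramification index of $L/K$ and $\fm_L$ the maximal ideal of $\cO_L$. On the projective model $\cY=\cP/\Gamma$ of $X$, consider the ideals
\[
I_a=\cO_\cY\cap\fm_L^a\cO_\cP\qquad(0\leq a<n).
\]
\emph{Let $\cX$ be the normalized blow-up of $\cY$ along $\prod_aI_a$.} It is a projective model of $X$, and we claim that it is log smooth.

The construction commutes with \'etale base change. So we may replace $\cO_K$ by its strict henselization $R$, with uniformizer $\pi$, replace $\cO_L$ by $R'=R[\lambda]/(\lambda^n-\pi)$, and replace $\Gamma$ by the inertia group $\mu_n$.

\emph{An equivariant chart.} Let $x$ be a closed point of $\cP$, with stabilizer $\mu_d$ and henselian local ring $O$. The action grades $O$ by weights in $\ZZ/d$, with $\lambda$ of weight $1$. The field $k(x)$ is purely inseparable over the residue field of $R$. So $O$ is strictly henselian and homogeneous units have weight $0$. For $m\in\cM_x$, the ideal $mO$ is $\mu_d$-stable, hence has a homogeneous generator.

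We can therefore lift a suitable basis of $\overline\cM{}^\gp_x$ to homogeneous elements $m_1,\dots,m_s$ with $\lambda=um_1^c$, where $c\geq1$ and $u$ is a unit of weight $0$. If $c$ is invertible in $R$, absorb a $c$-th root of $u$ into $m_1$, let $\Lambda$ be the free abelian group on the $m_i$, and put $e=m_1^c\in\Lambda$. Otherwise let $\Lambda$ be free on the $m_i$ and $u$, and put $e=um_1^c$. In both cases the preimage $P\subset\Lambda$ of $\cM_x$ is a chart at $x$, and $P[e^{-1}]=\Lambda$.

Let $\Omega$ be the fibre at $x$ of the sheaf of log differentials over $R'$. The composite of $\mathrm{dlog}$ and the residue map,
\[
k(x)\otimes\Lambda/\langle e\rangle\longrightarrow\Omega\longrightarrow k(x)\otimes\overline\cM{}^\gp_x/\langle\lambda\rangle,
\]
is bijective, so the first map is injective. Its cokernel is spanned by differentials of functions, so it has a basis $dy_1,\dots,dy_b$ with $y_i\in O$ homogeneous. We get a strict morphism from an \'etale neighbourhood of $x$ to the standard scheme
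\[
U=\Spec R'[P][y_1,\dots,y_b]/(e-\lambda).
\]
Its source is log smooth and it induces an isomorphism on log differentials at $x$, so it is \'etale at $x$ \cite[3.12, 3.8]{K1}.

Thus $O$ is $\mu_d$-equivariantly a henselian local ring of $U$. It follows that $O^{\mu_d}$ is a henselian local ring of both $\cY$ and $U/\mu_d$, and $I_a$ induces $O^{\mu_d}\cap\lambda^aO$ in it. We may therefore replace $\cY$ by $U/\mu_d$.

\emph{The blow-up.} Let $Q=P\times y_1^{\mathbf N}\times\dots\times y_b^{\mathbf N}$, and let $Q_a$ be the set of its elements of weight $-a$. Then $\cY=\Spec R[Q_0]/(e^n-\pi)$, and $I_a$ is generated by $e^aQ_a$. The blow-up is covered by charts on which each $I_a$ is generated by one element $e^aq_a$, with $q_a\in Q_a$ and $q_0=1$.

Fix such a chart. Let $\widetilde Q\subset Q^\gp$ be the saturation of the monoid generated by $Q$ and the sets $Q_a/q_a$, and let $\widetilde Q_0$ be its part of weight $0$. It suffices to show that $R[\widetilde Q_0]/(e^n-\pi)$ is standard. This ring is then normal, and finite birational over the chart, so it is the normalization.

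Let $J$ be the set of $i$ such that $y_i$ occurs in no $q_a$. For $i\in J$, choose $a(i)$ with $y_i\in Q_{a(i)}$, and put $z_i=y_i/q_{a(i)}\in\widetilde Q_0$. Let $\rho$ be the endomorphism of $Q^\gp$ which substitutes $q_{a(i)}$ for $y_i$ for all $i\in J$. It preserves $Q$ and the weights, and it fixes every $q_a$. Hence $\rho(\widetilde Q)\subset\widetilde Q$.

For $q\in\widetilde Q$ and $i\in J$, the exponent $\nu_i$ of $y_i$ in $q$ is non-negative, and $q=\rho(q)\prod_{i\in J}z_i^{\nu_i}$. Therefore
\[
\widetilde Q_0=P'\times\prod_{i\in J}z_i^{\mathbf N},\qquad P'=\rho(\widetilde Q_0)\ni e^n .
\]
If $i\notin J$, then $y_i$ divides some $q_a$, and $q_a$ divides $e^{n-a}\in Q_a$ in $\rho(\widetilde Q)$. So inverting $e^n$ in $\rho(\widetilde Q)$ inverts these $y_i$ as well as $P$, and yields a group. Its part of weight $0$, which is $P'[e^{-n}]$, is a group too. Finally, the torsion of $P'^{\,\gp}/\langle e^n\rangle$ embeds in that of $Q^\gp/\langle e^n\rangle$. The latter has order $nc$ if $c$ is invertible in $R$, and order $n$ otherwise. So $R[P'][z_i:i\in J]/(e^n-\pi)$ is standard.
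\end{proof}

\end{document}
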